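\documentclass[10pt]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb, enumerate}
\usepackage[utf8]{inputenc}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ds}{\mathrm{d}^{\star}}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cH}{\mathcal H}
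\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\bu}{\bullet}

\begin{document}

\title{Massey triple products on compact quaternion-K\"ahler manifolds \\ of higher rank and an application to formality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the formality problem for compact quaternion-K\"ahler manifolds of negative scalar curvature. We prove that all Massey triple products vanish if the restricted holonomy is a proper subgroup of $\Sp(n)\Sp(1)$, with the possible exception of two holonomy groups, in dimensions $40$ and $64$. The main case is that of the compact quotients of $\SO_0(4,n)/\SO(4)\times\SO(n)$, for every $n \geq 3$. The proof combines a pointwise criterion with an inequality for the weights of harmonic forms, obtained from a Dolbeault-type complex on a twistor space. As an application, we show that the compact locally symmetric spaces of $\mathrm E_{8(-24)}$, and of $\SO_0(4,n)$ for $n = 3,4,5$, are formal.
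\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

Let $M$ be a compact connected Riemannian manifold of dimension $4n \geq 8$. It is \emph{quaternion-K\"ahler} if its holonomy lies in $\Sp(n)\Sp(1)$. It is then Einstein, and we call it \emph{negative} if its scalar curvature is negative. Every known compact negative example is locally symmetric. By the classification of Wolf~\cite{Wolf}, a locally symmetric example is covered by $G/K$, where $G$ is locally isomorphic to one of
\begin{equation} \label{eq:wolf}
\Sp(1,n), \quad \SU(2,n), \quad \SO_0(4,n) \ (n \geq 3), \quad \mathrm G_{2(2)}, \quad \mathrm F_{4(4)}, \quad \mathrm E_{6(2)}, \quad \mathrm E_{7(-5)}, \quad \mathrm E_{8(-24)}.
\end{equation}
We then say that $M$ is \emph{modelled on} $G$. The last five groups give $n = 2, 7, 10, 16, 28$. If $M$ is negative and its restricted holonomy is a \emph{proper} subgroup of $\Sp(n)\Sp(1)$, then by Berger's theorem $M$ is modelled on one of the groups~\eqref{eq:wolf} other than $\Sp(1,n)$. (See~\cite[Chapter 14]{Besse}.) In this case we say that $M$ has \emph{higher rank}.

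A manifold is \emph{formal} if its de Rham algebra is connected to its cohomology by a chain of quasi-isomorphisms. The first obstructions to formality are the Massey triple products. Compact K\"ahler manifolds are formal by Deligne--Griffiths--Morgan--Sullivan~\cite{DGMS}, and positive quaternion-K\"ahler manifolds are formal by Amann--Kapovitch~\cite{AK}. Amann--Taimanov~\cite{AT} list three cases of the formality problem for special holonomy that these theorems leave open: holonomy $\mathrm G_2$, holonomy $\mathrm{Spin}(7)$, and negative quaternion-K\"ahler manifolds. In the first two cases most triple products vanish, by Chan--Karigiannis--Tsang~\cite{CKT} and Fiorenza--Kawai--L\^e--Schwachh\"ofer~\cite{FKLS}, but non-formal examples are now known. See Mart\'in-Merch\'an~\cite{MM} for $\mathrm G_2$, and Bazaikin~\cite{Bazaikin} and the references there for $\mathrm{Spin}(7)$. This paper is about the third case. The argument of~\cite{AK} does not extend to it, because the natural metric on the twistor space is now only pseudo-K\"ahler. The problem is often stated for simply connected manifolds. We do not make that assumption, since all known compact negative examples are aspherical.

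Let $\cG$ be the Green operator of the Hodge Laplacian and let $h = \ds \cG$. For harmonic forms $a_1, \ldots, a_4$ we consider the \emph{linking form}
\begin{equation} \label{eq:Lk}
\Lk(a_1, a_2 \mid a_3, a_4) = \int_M h(a_1 \wedge a_2) \wedge a_3 \wedge a_4.
\end{equation}
Our main result is the following.

{\bf Theorem~\ref{thm:main}.} {\em Let $M$ be a compact negative quaternion-K\"ahler manifold of higher rank which is not modelled on $\mathrm E_{6(2)}$ or $\mathrm E_{7(-5)}$. Then $\Lk = 0$, and every Massey triple product that is defined on $M$ vanishes.}

For $\SO_0(4,n)$ this is not a consequence of gaps in the cohomology. Indeed, Millson--Raghunathan~\cite{MR} constructed quotients that carry non-parallel harmonic forms already in degrees $4$ and $n$. In several cases we can also rule out all the higher obstructions:

{\bf Theorem~\ref{thm:formal}.} {\em Let $M$ be a compact negative quaternion-K\"ahler manifold of higher rank. If $\dim M \leq 20$, or if $M$ is modelled on $\mathrm F_{4(4)}$ or $\mathrm E_{8(-24)}$, then $M$ is formal.}

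The case of $\SU(2,n)$ is covered by~\cite{DGMS}, and for $\mathrm G_{2(2)}$ and $\mathrm F_{4(4)}$ the proof is essentially a count of degrees. The statements about $\SO_0(4,n)$ and $\mathrm E_{8(-24)}$ appear to be new. We stress that they are a \emph{partial} solution of the formality problem. We do not decide formality for full holonomy $\Sp(n)\Sp(1)$, for $\mathrm E_{6(2)}$ and $\mathrm E_{7(-5)}$, or for $\SO_0(4,n)$ with $n \geq 6$.

The main tool is valid for all the groups~\eqref{eq:wolf}. Write $TM \otimes \C = H \otimes E$ locally, where $H$ is the standard representation of $\Sp(1)$. A form has \emph{weight} $\kappa$ if it takes values in the $S^{\kappa} H$-isotypic part of the exterior algebra. The weights that a single harmonic form can have were studied by Semmelmann--Weingart~\cite{SW}. We prove a constraint on four forms at a time:

{\bf Corollary~\ref{cor:weights}.} {\em Let $M$ be modelled on one of the groups~\eqref{eq:wolf}, and let $a_1, \ldots, a_4$ be harmonic forms of weights $\kappa_1, \ldots, \kappa_4$. If $\Lk(a_1, a_2 \mid a_3, a_4) \neq 0$, then each $\kappa_i$ is strictly less than the sum of the other three. In particular, at most one $\kappa_i$ is zero.}

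{\bf Organization of the paper.} Section~\ref{sec:harmonic} recalls the description of harmonic forms due to Vogan--Zuckerman, and proves two vanishing criteria. Proposition~\ref{prop:parallel} disposes of parallel forms, and Proposition~\ref{prop:defect} is pointwise. The central result is Theorem~\ref{thm:inequality}, a third criterion which is global. It is proved in Sections~\ref{sec:complex} and~\ref{sec:inequality}. In Sections~\ref{sec:orthogonal} and~\ref{sec:exceptional} we show that, for the groups in Theorem~\ref{thm:main}, the three criteria together cover every case. Section~\ref{sec:formality} deals with formality.

\begin{rmk} \label{rmk:validity}
The hypotheses change as the paper proceeds.
\begin{itemize} \setlength\itemsep{-1mm}
\item Section~\ref{sec:homotopy} holds on any compact oriented Riemannian manifold.
\item Sections~\ref{sec:pure} and~\ref{sec:complex}, and Theorem~\ref{thm:inequality}, hold on any compact manifold $\Gamma \backslash G / K$ with $G$ simple and $\operatorname{rank} G = \operatorname{rank} K$.
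\item The quaternionic structure is first used in Corollary~\ref{cor:weights}.
\end{itemize}
\end{rmk}

{\bf Notation and conventions.} Forms have complex coefficients, $|a|$ is the degree of $a$, and we often omit the wedge sign. The space of harmonic forms is $\cH$, and $P$ is the orthogonal projection onto it. Thus $1 - P = \dd h + h \dd$ and $h^2 = hP = Ph = 0$. Gothic letters denote complexified Lie algebras. For a subspace $U$ of a vector space, $\vol(U)$ is a nonzero element of $\Lambda^{\dim U} U$.

Pullback to a finite Riemannian cover is injective, and commutes with $\wedge$, $P$, and $h$. All the vanishing statements below may therefore be checked on a finite cover. So in the locally symmetric case we always assume that $M = \Gamma \backslash G / K$, where $G$ is the identity component of the isometry group of the universal cover.

\section{Harmonic forms and their products} \label{sec:harmonic}

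\subsection{The Hodge homotopy and the derivation of a parallel form} \label{sec:homotopy}

\begin{defn} \label{defn:amplitude}
A \emph{monomial} in harmonic forms $a_1, \ldots, a_k$, where $k \geq 2$, is defined recursively as a product $y_1 \wedge y_2$. Each of the two factors is either one of the $a_i$ or $h$ applied to a monomial, and each $a_i$ is used exactly once. A \emph{$k$-amplitude} is a number $\int_M y \wedge a_{k+1}$, where $y$ is such a monomial and $a_{k+1} \in \cH$. The forms $a_1, \ldots, a_{k+1}$ are its \emph{entries}.
\end{defn}

A $k$-amplitude contains $k-2$ copies of $h$, so it vanishes unless
\begin{equation} \label{eq:degree}
|a_1| + \cdots + |a_{k+1}| = \dim M + k - 2.
\end{equation}
Up to sign, the $3$-amplitudes are the values of $\Lk$. Since $h$ takes values in the image of $\ds$, integration by parts gives
\begin{equation} \label{eq:coclosed}
\int_M h y \wedge z = 0 \qquad \text{whenever } \ds z = 0.
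\end{equation}
If $y$ and $z$ are closed, then~\eqref{eq:coclosed} and Stokes' theorem give $\int hy \wedge z = \int hy \wedge \dd hz = \pm \int y \wedge hz$. Hence $\Lk$ changes at most by a sign when we exchange the two pairs, or the two members of a pair. In particular, \emph{any entry of $\Lk$ can be moved to the last position}.

The next proof uses the derivation attached to a parallel form and the subalgebra given by its kernel. This technique is due to Verbitsky~\cite{Verbitsky}. See also~\cite{KLS} and~\cite[Section 2.3]{CKT} for the commutation relations.

\begin{prop} \label{prop:parallel}
Let $k \geq 3$. A $k$-amplitude with a parallel entry is zero.
\end{prop}
\begin{proof}
Let $\phi$ be the parallel entry. In a local orthonormal frame we have
\begin{equation*}
\cL y := \ds (\phi \wedge y) - (-1)^{|\phi|} \phi \wedge \ds y = - \sum_i (\iota_{e_i} \phi) \wedge \nabla_{e_i} y,
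\end{equation*}
so $\cL$ is a graded derivation. It commutes with $\ds$ up to sign, because $(\ds)^2 = 0$. Wedge product with $\phi$ commutes with $\Delta$, so $\cL$ commutes with $\Delta$ and vanishes on $\cH$. Therefore $\ker \cL$ is a subalgebra that contains $\cH$ and is preserved by $\cG$ and $h$. In particular it contains all monomials, and
\begin{equation} \label{eq:linear}
h(\phi \wedge y) = \pm \phi \wedge h y \qquad \text{for } y \in \ker \cL.
\end{equation}
Suppose $\phi$ occurs in the monomial, in a product $\pm \phi \wedge y$. Then $y$ is harmonic or in the image of $h$, so $hy = 0$. If $h$ is applied to this product, the result is zero by~\eqref{eq:linear}. Otherwise this product is the whole monomial. Then $y$ is in the image of $h$ because $k \geq 3$, and $\int y \wedge \phi \wedge a_{k+1} = 0$ by~\eqref{eq:coclosed}. Finally, suppose $\phi = a_{k+1}$. We may write the monomial as $\pm y_1 \wedge y_2$ with $y_1$ in the image of $h$. Since $\ds y_2 = \cL y_2 = 0$, the form $\phi \wedge y_2$ is coclosed, and~\eqref{eq:coclosed} applies again.
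\end{proof}

\subsection{Pure harmonic forms and a pointwise criterion} \label{sec:pure}

Let $M = \Gamma \backslash G / K$, where $G$ is simple and $\operatorname{rank} G = \operatorname{rank} K$. All the groups~\eqref{eq:wolf} satisfy this. Let $\fg = \fk \oplus \fp$ be the Cartan decomposition, and identify $\fg$ with its dual by the Killing form $B$. Fix a Cartan subalgebra $\ft \subset \fk$ and positive roots for $\fk$. Let $\ft_{\mathbb R}$ be the real span of the coroots.

Let $F$ be the algebra of smooth $K$-finite functions on $\Gamma \backslash G$. The Lie algebra $\fg$ acts on it by right derivatives, denoted $R$. The forms on $M$ are the elements of $(\Lambda^{\bu} \fp \otimes F)^K$, which we view as functions on $\Gamma \backslash G$ with values in $\Lambda^{\bu} \fp$. If $e_i$ and $e^i$ are dual bases of $\fp$ and $C$ is the Casimir element of $\fg$, then
\begin{equation} \label{eq:kuga}
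\dd = \sum_i e_i \wedge R(e^i), \qquad \ds = - \sum_i \iota_{e_i} R(e^i), \qquad \Delta = - R(C).
\end{equation}
The last formula is Kuga's lemma. (See~\cite[Chapter II]{BW}.) It shows that $\Delta$, $P$, and $\cG$ preserve the space of forms with values in any given $K$-submodule of $\Lambda^{\bu} \fp$.

Let $x \in \ft_{\mathbb R}$ be dominant for $\fk$. Define $\fu_x \subset \fp$ to be the sum of the eigenspaces of $\ad x$ on $\fp$ with positive eigenvalue. Let $r_x = \dim \fu_x$, let $\mu_x$ be the sum of the roots in $\fu_x$, and let $\tau_x$ be the irreducible $K$-module with highest weight $\mu_x$.

\begin{thm}[Vogan--Zuckerman~\cite{VZ}] \label{thm:VZ}
Let $X$ be an irreducible unitary $(\fg, K)$-module with $H^{\bu}(\fg, K; X) \neq 0$. Then there is a dominant $x \in \ft_{\mathbb R}$ such that every $K$-type of $X$ has highest weight $\mu_x + \sum n_{\alpha} \alpha$, where $\alpha$ runs over the roots in $\fu_x$ and the $n_{\alpha}$ are nonnegative integers.
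\end{thm}
\begin{proof}
See~\cite[Theorems 2.5 and 4.1]{VZ}.
\end{proof}

By Matsushima's formula~\cite[Chapter VII]{BW}, the space $\cH$ is a finite sum of spaces $(\Lambda^{\bu} \fp \otimes X)^K$, where $X \subset F$ is a module as in Theorem~\ref{thm:VZ}. The contragredient of $X$ is its complex conjugate, so the theorem applies to it as well.

\begin{defn} \label{defn:pure}
A nonzero harmonic form $a \in (\Lambda^j \fp \otimes X)^K$, with $X$ as above, is called \emph{pure}. Its \emph{parameter} is an element $x$ given by Theorem~\ref{thm:VZ} for the \emph{contragredient} of $X$.
\end{defn}

Amplitudes are multilinear, so it is enough to consider those with pure entries. For pure forms $a_i$ we write $\fu_i$ and $r_i$ for the corresponding $\fu_x$ and $r_x$.

\begin{lemma} \label{lemma:pure}
Let $a$ be pure with parameter $x$. Then $a$ takes values in the $\tau_x$-isotypic part of $\Lambda^{\bu} \fp$. Every highest weight vector of this part is divisible by $\vol(\fu_x)$. In particular $|a| \geq r_x$. If $r_x = 0$, then $a$ is parallel.
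\end{lemma}
\begin{proof}
The largest eigenvalue of $x$ on $\Lambda^{\bu} \fp$ is $\mu_x(x)$. Its eigenspace is $\vol(\fu_x) \wedge \Lambda^{\bu} \fp^x$, where $\fp^x$ is the centralizer of $x$ in $\fp$. A highest weight $\mu_x + \sum n_{\alpha} \alpha$ other than $\mu_x$ takes a larger value on $x$, so it does not occur in $\Lambda^{\bu} \fp$. This proves the first three claims. If $r_x = 0$, then $a$ is a combination of parallel forms whose coefficients are harmonic functions on $M$, hence constants.
\end{proof}

\begin{defn} \label{defn:defect}
The \emph{defect} of pure forms $a_1, \ldots, a_m$ is the minimum, over all $g_1, \ldots, g_m \in K_{\C}$, of the dimension of the kernel of the addition map $g_1 \fu_1 \oplus \cdots \oplus g_m \fu_m \to \fp$.
\end{defn}

The variety $K_{\C}^m$ is irreducible, and the minimum is attained on a Zariski open subset. Thus, to bound the defect from below, it suffices to consider the tuples $(g_i)$ in any one nonempty Zariski open subset.

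\begin{prop} \label{prop:defect}
A $k$-amplitude whose entries are pure and have defect at least $k - 1$ is zero.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma:pure}, the form $a_i$ takes values in the $K$-submodule spanned by the elements $\nu_i = \vol(g_i \fu_i) \wedge \gamma_i$, with $g_i \in K$ and $\gamma_i \in \Lambda^{\bu} \fp$. If $y$ takes values in a $K$-submodule $U$, then by~\eqref{eq:kuga} the form $hy$ takes values in the $K$-submodule spanned by the contractions $\iota_{\xi} U$, for $\xi \in \fp$. So the integrand of the amplitude takes values in the span of the expressions obtained from $\nu_1, \ldots, \nu_{k+1}$ by wedge products and $k-2$ contractions. Expand such an expression by the Leibniz rule. Each term contains at least $\sum r_i - (k-2)$ factors from the space $\sum g_i \fu_i$. This space has dimension at most $\sum r_i - (k-1)$, so each term is zero.
\end{proof}

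\section{The linking form $\Lk$ and its computation} \label{sec:linking}

\subsection{A complex on which the Casimir element is trivial} \label{sec:complex}

Call $\chi \in \ft_{\mathbb R}$ a \emph{twistor grading} if the eigenvalues of $\ad \chi$ are $\pm 1$ on $\fp$ and lie in $\{ 0, \pm 2 \}$ on $\fk$. Fix such a $\chi$, with eigenspaces $\fg_m$. Let $V \subset K$ be its centralizer, which is compact and connected. Put
\begin{equation*}
\fn = \fg_1 \oplus \fg_2, \qquad \bar \fn = \fg_{-1} \oplus \fg_{-2} \cong \fn^*, \qquad s = \dim \fg_2, \qquad \ell = \Lambda^s \fg_2.
\end{equation*}
Consider the graded commutative algebra
\begin{equation*}
\cA = \Lambda^{\bu} (\fg_1 \oplus \fg_{-1} \oplus \fg_{-2}) \otimes F = \Lambda^{\bu} \fg_1 \otimes \Lambda^{\bu} \fn^* \otimes F,
\end{equation*}
which contains $\Lambda^{\bu} \fp \otimes F$. Let $D$ be the Chevalley--Eilenberg differential of $\fn$ with coefficients in $F$, extended to a derivation of $\cA$ that vanishes on $\fg_1$. Then $D = D_0 + D_1 + D_2$, where $D_m$ raises the number of factors from $\fg_{-1}$ by $m$. Explicitly, for dual bases $\theta_i \in \fg_{-2}$, $\theta^i \in \fg_2$ and $f_i \in \fg_{-1}$, $f^i \in \fg_1$, we have
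\begin{equation*}
D_0 = \sum_i \theta_i \wedge R(\theta^i), \qquad D_1 = \sum_i f_i \wedge R(f^i).
\end{equation*}
The $F$-linear derivation $D_2$ vanishes on $\fg_{\pm 1}$ and maps $\fg_{-2}$ to $\Lambda^2 \fg_{-1}$.

\begin{rmk} \label{rmk:twistor}
The complex $(\cA^V, D)$ consists of $K$-finite Dolbeault forms with values in homogeneous vector bundles on the complex manifold $\Gamma \backslash G / V$, as in Griffiths--Schmid~\cite{GS}. When $\chi \in \fsp(1)$, this manifold is the twistor space of $M$, and Lemma~\ref{lemma:lowest} below is the familiar link between Dolbeault complexes and the quaternionic complexes of Salamon~\cite{Salamon} and Widdows~\cite{Widdows}. We only use the algebraic description.
\end{rmk}

For a form $y$ on $M$, let $y^{[m]}$ be its component with values in the $m$-eigenspace of $\chi$ on $\Lambda^{\bu} \fp$. This is an element of $\cA^V$. We say that $y$ has \emph{depth at most $d$} if $y^{[m]} = 0$ for all $m < -d$. Here $d$ is any integer. The values of $y$ span a $K$-submodule, so $\cG$ preserves a bound on the depth. Such bounds add under wedge products, and $\ds$ increases them by at most one.

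\begin{lemma} \label{lemma:lowest}
If $y$ has depth at most $d$, then $D y^{[-d]} = (\dd y)^{[-d-1]}$.
\end{lemma}
\begin{proof}
For $Y \in \fg_2$, the $K$-invariance of $y$ gives $R(Y) y^{[-d]} = - \ad(Y) y^{[-d-2]} = 0$. Thus $D_0 y^{[-d]} = 0$. There are no factors from $\fg_{-2}$, so $D_2 y^{[-d]} = 0$. Finally $D_1 y^{[-d]} = (\dd y)^{[-d-1]}$ by~\eqref{eq:kuga}.
\end{proof}

For $Y \in \fg_2$, let $\omega_Y \in \Lambda^2 \fg_1$ be the $2$-form $(\xi, \eta) \mapsto B(Y, [\xi, \eta])$ on $\fg_{-1}$. Define
\begin{equation*}
J = \{ \beta \in \Lambda^{\bu} \fg_1 : \, \omega_Y \wedge \beta = 0 \text{ for all } Y \in \fg_2 \}, \qquad \cJ = (\ell \otimes J \otimes \Lambda^{\bu} \fn^* \otimes F)^V.
\end{equation*}
Since $J$ is a $V$-invariant ideal, $(\cJ, D)$ is a differential graded module over $\cA^V$.

We will use the lemma of Casselman--Osborne~\cite{CO}, in the form given in~\cite[Theorem 7.56]{KV}. It provides an element $C'$ of the centre of $U(\fg_0)$ with the following property: for \emph{every} $\fg$-module $X$, the endomorphism of $H^{\bu}(\fn, X)$ induced by the action of $C$ on $X$ is the action of $C'$.

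\begin{prop} \label{prop:casimir}
If $y \in \cJ$ and $Dy = 0$, then $R(C) y = Dz$ for some $z \in \cJ$.
\end{prop}
\begin{proof}
The cochains of $\bar \fn$ with trivial coefficients form the algebra $\Lambda^{\bu}(\fg_1 \oplus \fg_2)$. Its differential vanishes on $\fg_1$ and sends $Y \in \fg_2$ to $-\omega_Y$. So the elements of $\ell \wedge J$ are cocycles. No nonzero one is a coboundary, because the differential lowers the number of factors from $\fg_2$. Thus $\ell \otimes J$ is a $V$-submodule of $H^{\bu}(\bar \fn, \C)$. Conjugation in the compact real form of $\fg$ exchanges $\fn$ and $\bar \fn$, so this $V$-module is dual to $H^{\bu}(\fn, \C)$.

The cohomology of $\cJ$ is $(\ell \otimes J \otimes H^{\bu}(\fn, F))^V$. By the previous paragraph, it involves only those $V$-types of $H^{\bu}(\fn, F)$ that also occur in $H^{\bu}(\fn, \C)$. On each of them $C'$ acts by a scalar. This scalar is zero, because $C$ acts by zero on the trivial module. Hence $R(C)$ induces zero on the cohomology of $\cJ$.
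\end{proof}

\subsection{The weight inequality} \label{sec:inequality}

Let $a$ be pure with parameter $x$. We say that $a$ is \emph{adapted} to $\chi$ if every root of $\fg_2$ is positive on $x$. In this case $\chi$ is dominant for $\fk$, so $\kappa = \mu_x(\chi)$ is the largest eigenvalue of $\chi$ on $\tau_x$. We call $\kappa$ the \emph{height} of $a$. Fix a nonzero element $\Theta \in \ell \otimes \Lambda^s \fg_{-2}$. It is $V$-invariant.

\begin{prop} \label{prop:lift}
Let $a$ be pure and adapted to $\chi$, with height $\kappa$. Then there exists $\tilde a \in \cJ$ with $D \tilde a = 0$ and
\begin{equation*}
\tilde a = a^{[\kappa]} \wedge \Theta + (\text{terms with fewer than $s$ factors from $\fg_{-2}$}).
\end{equation*}
\end{prop}
\begin{proof}
Let $a \in (\Lambda^j \fp \otimes X)^K$ and write $\mu = \mu_x$. The form $a^{[\kappa]}$ takes values in $\Lambda^q \fg_1 \otimes \Lambda^p \fg_{-1}$, where $q + p = j$ and $q - p = \kappa$. Let $J^q = J \cap \Lambda^q \fg_1$.

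(i) We show that $a^{[\kappa]} \wedge \Theta \in \cJ$. Let $Y \in \fg_2$ be a root vector with root $\gamma$. Then $\omega_Y$ is a combination of products $e_{\alpha} \wedge e_{\beta}$ of root vectors with $\alpha + \beta = \gamma$. Since $\gamma(x) > 0$, one of the two factors lies in $\fu_x$. Hence $\omega_Y \wedge \vol(\fu_x) = 0$. By Lemma~\ref{lemma:pure}, the highest weight vectors of the $\tau_x$-isotypic part of $\Lambda^j \fp$ lie in $J \otimes \Lambda^{\bu} \fg_{-1}$. These vectors generate the $\kappa$-eigenspace of that part as a $V$-module, which proves the claim.

(ii) We show that for every $m \geq 1$ the space
\begin{equation} \label{eq:obstruction}
O_m = \big( \ell \otimes J^q \otimes \Lambda^{p+m} \fg_{-1} \otimes H^{s-m+1}(\fg_2, X) \big)^V
\end{equation}
is zero. As a $K$-module, $X$ is a sum of duals $\tau^*$ of irreducible modules $\tau$. By Definition~\ref{defn:pure}, the highest weight $\sigma$ of such a $\tau$ satisfies $\sigma(x) \geq \mu(x)$, with equality only if $\sigma = \mu$. Poincar\'e duality for $\fg_2$ gives $\ell \otimes H^{s-m+1}(\fg_2, \tau^*) \cong H^{m-1}(\fg_2, \tau)^*$. So it suffices to show that
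\begin{equation*}
\Hom_V \big( H^{m-1}(\fg_2, \tau), \, \Lambda^{j+m} \fp \big) = 0.
\end{equation*}
Let $W_K$ and $W_V$ be the Weyl groups, and let $\rho$ be half the sum of the positive roots of $\fk$. By Kostant's theorem~\cite{Kostant}, the $V$-types of $H^{m-1}(\fg_2, \tau)$ have highest weights $\nu = w(\sigma + \rho) - \rho$, where $w \in W_K$ has length $m-1$ and is the shortest element of $W_V w$. Suppose that such a $\nu$ is a weight of $\Lambda^{j+m} \fp$. Then so is $w^{-1} \nu$. Since $x$ is dominant, we obtain
\begin{equation*}
\sigma(x) + \rho(x) = (w^{-1} \nu)(x) + \rho(wx) \leq \mu(x) + \rho(x).
\end{equation*}
Equality must hold, so $\sigma = \mu$ and $wx = x$. The stabilizer of $x$ in $W_K$ is generated by the reflections in the roots of $\fk$ that vanish on $x$. These are roots of $\fg_0$, because $a$ is adapted. Hence $w \in W_V$, which forces $w = 1$, $m = 1$, and $\nu = \mu$. But the eigenvalues of $\chi$ on $\Lambda^{j+1} \fp$ have the parity of $j+1$, while $\mu(\chi) = \kappa$ has the parity of $j$. This contradiction shows that $O_m = 0$.

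(iii) We construct $\tilde a$ in the subcomplex $(\ell \otimes J^q \otimes \Lambda^{\bu} \fn^* \otimes X)^V$ of $\cJ$, in $\fn^*$-degree $p+s$. Start with $\eta = a^{[\kappa]} \wedge \Theta$. Since $D_0 \eta = 0$, every term of $D \eta$ has at least $p+1$ factors from $\fg_{-1}$. Suppose inductively that every term of $D \eta$ has at least $p+m$ such factors, and let $\zeta$ be the part with exactly $p+m$. Then $\zeta$ has $s-m+1$ factors from $\fg_{-2}$, and $D^2 = 0$ gives $D_0 \zeta = 0$. Its $D_0$-cohomology class lies in $O_m = 0$. So $\zeta = D_0 \eta'$, where $\eta'$ has $p+m$ factors from $\fg_{-1}$ and $s-m$ factors from $\fg_{-2}$. Replace $\eta$ by $\eta - \eta'$ and continue. After finitely many steps we have $D \eta = 0$.
\end{proof}

\begin{thm} \label{thm:inequality}
Let $\chi$ be a twistor grading. Let $a_1, a_2, a_3$ be harmonic forms of depths at most $d_1, d_2, d_3$. Let $a_4$ be pure and adapted to $\chi$, with height $\kappa > d_1 + d_2 + d_3$. Then $\Lk(a_1, a_2 \mid a_3, a_4) = 0$.
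\end{thm}
\begin{proof}
Put $e = d_1 + d_2 + 1$. After increasing $d_3$, we may assume that $\kappa = e + d_3$. The forms $u = h(a_1 a_2)$ and $v = \cG u$ have depth at most $e$, and $u = \Delta v$. Moreover, $\dd v = \cG(a_1 a_2)$ has depth at most $e - 1$. By Lemma~\ref{lemma:lowest} and~\eqref{eq:kuga} we have
\begin{equation} \label{eq:closed}
D v^{[-e]} = 0, \qquad D a_3^{[-d_3]} = 0, \qquad u^{[-e]} = - R(C) v^{[-e]}.
\end{equation}

Let $x$ be the parameter of $a_4$, and let $\Pi$ be the projection of $\Lambda^{\bu} \fp$ onto the $\kappa$-eigenspace of $\chi$. It is a polynomial in $\chi$. By Schur's lemma, the average of the $K$-conjugates of $\Pi$ acts on the $\tau_x$-isotypic part as the scalar $c = \dim (\Pi \tau_x) / \dim \tau_x > 0$. The measure on $\Gamma \backslash G$ is $K$-invariant. Normalizing it suitably and identifying $\Lambda^{\mathrm{top}} \fp$ with $\C$, we obtain
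\begin{equation} \label{eq:extreme}
c \, \Lk(a_1, a_2 \mid a_3, a_4) = \int_{\Gamma \backslash G} u \wedge a_3 \wedge \Pi a_4 = \int_{\Gamma \backslash G} u^{[-e]} \wedge a_3^{[-d_3]} \wedge a_4^{[\kappa]}.
\end{equation}

For $\eta \in \ell \otimes \cA$, let $I(\eta)$ be the integral over $\Gamma \backslash G$ of the coefficient of $\vol(\fp) \wedge \Theta$ in $\eta$. Then $I \circ D = 0$. Indeed, right derivatives integrate to zero, and the image of $D_2$ has fewer than $s$ factors from $\fg_{-2}$.

Let $y = a_3^{[-d_3]} \wedge \tilde a_4$, with $\tilde a_4$ as in Proposition~\ref{prop:lift}. Only the leading term of $\tilde a_4$ contributes to $I(u^{[-e]} \wedge y)$, so this number is the right hand side of~\eqref{eq:extreme}. Now $y \in \cJ$ and $Dy = 0$, so $R(C) y = Dz$ by Proposition~\ref{prop:casimir}. Using~\eqref{eq:closed} and the fact that $R(C)$ equals its formal transpose, we compute
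\begin{equation*}
I(u^{[-e]} \wedge y) = - I \big( v^{[-e]} \wedge R(C) y \big) = - I (v^{[-e]} \wedge Dz) = \pm I \big( D (v^{[-e]} \wedge z) \big) = 0. \qedhere
\end{equation*}
\end{proof}

As a first illustration we recover the known K\"ahler case.

\begin{cor} \label{cor:hermitian}
If $G/K$ is Hermitian, then $\Lk = 0$.
\end{cor}
\begin{proof}
The centre of $\fk$ contains two twistor gradings $\pm \chi$. They have $\fg_2 = 0$, so every pure form is adapted to both. On the values of a pure form $a_i$, the element $\chi$ acts by a scalar $\kappa_i \equiv |a_i| \pmod 2$. By~\eqref{eq:degree} we may assume that $\sum \kappa_i$ is odd, and hence positive after a choice of sign of $\chi$. Now apply Theorem~\ref{thm:inequality} with $d_i = -\kappa_i$.
\end{proof}

For the groups~\eqref{eq:wolf}, the algebra $\fsp(1)$ is an ideal of $\fk$ and $\fp = H \otimes E$. The positive coroot $\chi$ of $\fsp(1)$ is a twistor grading. A pure form $a$ with parameter $x$ has weight $\kappa = \mu_x(\chi)$, and
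\begin{equation} \label{eq:parity}
|a| \equiv \kappa \equiv r_x \pmod 2.
\end{equation}
If $\fsp(1)$ centralizes $x$, then it preserves $\fu_x$ and so annihilates $\vol(\fu_x)$. Therefore
\begin{equation} \label{eq:zero-weight}
[\fsp(1), x] = 0 \quad \Longrightarrow \quad \kappa = 0.
\end{equation}

\begin{cor} \label{cor:weights}
Let $M$ be modelled on one of the groups~\eqref{eq:wolf}, and let $a_1, \ldots, a_4$ be harmonic forms of weights $\kappa_1, \ldots, \kappa_4$. If $\Lk(a_1, a_2 \mid a_3, a_4) \neq 0$, then each $\kappa_i$ is strictly less than the sum of the other three. In particular, at most one $\kappa_i$ is zero.
\end{cor}
\begin{proof}
We may assume that the $a_i$ are pure, and it suffices to treat $i = 4$. By~\eqref{eq:degree} and~\eqref{eq:parity}, the sum of the weights is odd. So if the inequality fails, then $\kappa_4 > \kappa_1 + \kappa_2 + \kappa_3$. In particular $\kappa_4 > 0$, so $a_4$ is adapted to $\chi$ by~\eqref{eq:zero-weight}. Since $a_i$ has depth at most $\kappa_i$, this contradicts Theorem~\ref{thm:inequality}. If two weights were zero, each of the other two would be less than the other.
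\end{proof}

\subsection{Computation of $\Lk$ for $\SO_0(4,n)$} \label{sec:orthogonal}

Let $n \geq 3$. We have $\fp = \C^4 \otimes \C^n$, and $B$ is a multiple of the product of the standard bilinear forms $\langle \cdot, \cdot \rangle$. Both ideals in $\fso(4) = \fsp(1)_+ \oplus \fsp(1)_-$ define quaternion-K\"ahler structures, and \emph{Corollary~\ref{cor:weights} applies to each of them}.

Let $x$ be dominant. On $\C^4$ it has eigenvalues $(t_1, t_2, t_3, t_4) = (t_1, t_2, -t_2, -t_1)$ with $t_1 \geq t_2 \geq 0$, and corresponding weight vectors $b_1, \ldots, b_4$. Let $C_i \subset \C^n$ be the sum of the eigenspaces of $x$ with eigenvalue greater than $-t_i$, and let $\lambda_i = \dim C_i$. Then
\begin{equation*}
\fu_x = \bigoplus_{i=1}^4 b_i \otimes C_i, \qquad C_1 \supseteq C_2 \supseteq C_3 \supseteq C_4, \qquad r_x = \lambda_1 + \lambda_2 + \lambda_3 + \lambda_4.
\end{equation*}
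We say that $x$, or a pure form with parameter $x$, has \emph{type~0} if $t_1 = 0$, \emph{type~I} if $t_1 > t_2$, and \emph{type~II} if $t_1 = t_2 > 0$. A parameter of type~0 is centralized by both $\fsp(1)_+$ and $\fsp(1)_-$, and a parameter of type~II is centralized by one of them.

\begin{lemma} \label{lemma:types}
The spaces $\fu_x$ have the following properties.
\begin{enumerate}[(a)] \setlength\itemsep{-1mm}
\item In type 0, we have $\fu_x = \C^4 \otimes C_1$.
\item In type I, we have $r_x \geq n + \lambda_2$ and $\fu_x \subseteq b_1 \otimes \C^n + \C^4 \otimes C_2$. If $r_x = n$, then $\fu_x = b_1 \otimes \C^n$. If $r_x = n+1$, then $\fu_x = b_1 \otimes w^{\perp} + b_1^{\perp} \otimes w$ for an isotropic weight vector $w \in \C^n$.
\item In type II, we have $r_x \geq n$. If $r_x \leq n+1$, then $\fu_x = Q \otimes L$ with $\dim Q = 2$ and $\dim L = \lceil n/2 \rceil$. If moreover $n$ is even, then $L$ is maximal isotropic and $x$ acts on $L$ by the scalar $t_1$.
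\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) and the inclusion in (b) are clear. The eigenvalues of $x$ on $\C^n$ are symmetric about zero. So $n - \lambda_1$ is the number of eigenvalues that are at least $t_1$, while $\lambda_3$ is the number that exceed $t_2$. Also $\lambda_i \geq \lceil n/2 \rceil \geq 2$ whenever $t_i > 0$.

In type I we deduce that $\lambda_1 + \lambda_3 \geq n$, so $r_x \geq n + \lambda_2 + \lambda_4$. If $r_x = n$, then $\lambda = (n, 0, 0, 0)$. If $r_x = n+1$, then $\lambda_2 = 1$ and $\lambda_4 = 0$. This forces $t_2 = 0$, so $\lambda = (n-1, 1, 1, 0)$. Then $C_2 = C_3$ is spanned by the only weight vector $w$ with positive eigenvalue, and $C_1 = w^{\perp}$.

In type II we have $r_x = 2 \lambda_1 + 2 \lambda_3 \geq 2 \lceil n/2 \rceil$. If $r_x \leq n+1$, then $\lambda_1 = \lceil n/2 \rceil$ and $\lambda_3 = 0$. For even $n$, this says that $n/2$ eigenvalues are at least $t_1$ and that none exceeds $t_1$.
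\end{proof}

\begin{prop} \label{prop:orthogonal}
If $M$ is modelled on $\SO_0(4,n)$ with $n \geq 3$, then $\Lk = 0$.
\end{prop}
\begin{proof}
Suppose that four pure forms, taken in some order, give a nonzero value of $\Lk$. The argument below does not depend on this order. By Proposition~\ref{prop:parallel} we have $r_i > 0$ for all $i$, and by Proposition~\ref{prop:defect} the defect is at most one. By Corollary~\ref{cor:weights} and~\eqref{eq:zero-weight}, each of $\fsp(1)_{\pm}$ centralizes at most one of the four parameters. So either one form has type~0 and three have type~I, or no form has type~0 and at most two have type~II.

\emph{First case.} Let $a_4$ have type 0, and take any $g_i \in K_{\C}$. By Lemma~\ref{lemma:types}, there are vectors $v_1, v_2, v_3 \in \C^4$ and a subspace $Z \subseteq \C^n$ such that
\begin{equation*}
\sum_{i=1}^4 g_i \fu_i \subseteq \C^4 \otimes Z + \sum_{i=1}^3 v_i \otimes \C^n, \qquad \dim Z \leq \sum_{i=1}^3 (r_i - n) + \tfrac{1}{4} r_4.
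\end{equation*}
The larger space has dimension at most $4 \dim Z + 3(n - \dim Z) \leq r_1 + r_2 + r_3 + \tfrac{1}{4} r_4$. So the defect is at least $\tfrac{3}{4} r_4 \geq 3$, a contradiction.

\emph{Second case.} Now $r_i \geq n$ for all $i$. By~\eqref{eq:degree},~\eqref{eq:parity}, and Lemma~\ref{lemma:pure}, the sum $\sum r_i$ is odd and at most $4n+1$. After renumbering, $(r_1, r_2, r_3, r_4) = (n, n, n, n+1)$. Since the defect is at most one, generic translates $g_i \fu_i$ span $\fp$. In the first four of the following five subcases we contradict this, by finding a nonzero $\psi \in \fp$ orthogonal to all of them.

(i) \emph{The form $a_4$ has type II.} Then $n$ is odd, so the other three forms have type I. The translates are $v_i \otimes \C^n$ for $i = 1,2,3$, and $Q \otimes L$ with $\dim L < n$. Take $\psi = u \otimes z$, with $u \perp v_1, v_2, v_3$ and $z \perp L$.

In the remaining subcases $a_4$ has type I, so $g_4 \fu_4 = v \otimes w^{\perp} + v^{\perp} \otimes w$ with $w$ isotropic. If a form of type II occurs, then $n$ is even.

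(ii) \emph{No form has type II.} The first three translates are $v_i \otimes \C^n$. Take $\psi = u \otimes w$, with $u \perp v_1, v_2, v_3$.

(iii) \emph{One form has type II.} The first three translates are $v_1 \otimes \C^n$, $v_2 \otimes \C^n$, and $Q \otimes L$, where $L$ is isotropic of dimension $n/2 \geq 2$. Take $\psi = u \otimes z$, with $u \perp v_1, v_2, v$ and $z \in L \cap w^{\perp}$.

Finally, suppose that $a_1$ and $a_2$ have type II. The first three translates are $Q_1 \otimes L_1$, $Q_2 \otimes L_2$, and $v_3 \otimes \C^n$, with $L_1$ and $L_2$ maximal isotropic.

(iv) \emph{For some choice of the $g_i$ we have $L_1 \cap L_2 = 0$.} Then for generic $g_i$ we have $\C^n = L_1 \oplus L_2$ and $w = w_1 + w_2$ with $0 \neq w_i \in L_i$. Since $w$ is isotropic, we have $\langle w_1, w_2 \rangle = 0$, so $w_1, w_2 \perp w$. Choose nonzero vectors $u_1 \perp Q_2, v_3$ and $u_2 \perp Q_1, v_3$. Choose $(c_1, c_2) \neq 0$ with $c_1 \langle u_1, v \rangle = c_2 \langle u_2, v \rangle$, and let
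\begin{equation*}
\psi = c_1 \, u_1 \otimes w_1 + c_2 \, u_2 \otimes w_2 \neq 0.
\end{equation*}
Each summand is orthogonal to the first three translates and to $v^{\perp} \otimes w$. For $z \perp w$ we have $\langle \psi, v \otimes z \rangle = c_1 \langle u_1, v \rangle \langle w, z \rangle = 0$.

(v) \emph{For every choice of the $g_i$ we have $L_1 \cap L_2 \neq 0$.} Here we use Theorem~\ref{thm:inequality} with a third twistor grading. Take all $g_i = 1$. Let $\chi \in \fso(n) \cap \ft_{\mathbb R}$ act by $+1$ on $L_1$ and by $-1$ on the remaining weight vectors of $\C^n$. This is a twistor grading with $\fg_2 = \Lambda^2 L_1$. By Lemma~\ref{lemma:types}(c), the form $a_1$ is adapted to $\chi$, and its height is $n$.

The weights of $\tau_x$ lie in the convex hull of the Weyl orbit of $\mu_x$. So we can bound the depths of the other three forms by evaluating $\chi$ on these orbits. The $\fso(n)$-component of $\mu_x$ is zero for $a_3$, and it is three times the weight of $w$ for $a_4$. Thus their depths are at most $0$ and $3$. For $a_2$ it is twice the sum of the weights of $L_2$. Every Weyl translate of $L_2$ is spanned by weight vectors and meets $L_1$, so the trace of $\chi$ on it is at least $2 - n/2$. Thus $a_2$ has depth at most $n - 4$. Since $n > (n-4) + 0 + 3$, Theorem~\ref{thm:inequality}, with $a_1$ moved to the last position, gives a contradiction.
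\end{proof}

\subsection{Computation of $\Lk$ for $\mathrm G_{2(2)}$, $\mathrm F_{4(4)}$, and $\mathrm E_{8(-24)}$} \label{sec:exceptional}

\begin{lemma} \label{lemma:exceptional}
Let $x \neq 0$. Then $r_x \geq 3$ for $\mathrm G_{2(2)}$, and $r_x \geq 8$ for $\mathrm F_{4(4)}$. For $\mathrm E_{8(-24)}$, where $\fk = \fsp(1) \oplus \mathfrak e_7$, suppose that $r_x \leq 31$. Then $x$ is a positive multiple of a coroot $\beta^{\vee}$, and either $\beta$ is a root of $\mathfrak e_7$ and $r_x = 24$, or $\beta$ is noncompact and $r_x = 29$.
\end{lemma}
\begin{proof}
We have $2 r_x = \dim \fp - \dim \fp^x$. Let $\fl$ be the derived algebra of the centralizer of $x$ in $\fg$. Its Dynkin diagram is a proper subdiagram of that of $\fg$. The space $\fp^x$ is the $\fp$-part of a Cartan decomposition of $\fl$. By the Iwasawa decomposition, $\dim \fp^x$ is at most the number of positive roots of $\fl$ plus its rank. This bound is at most $2$ in $\mathrm G_2$ and at most $12$ in $\mathrm F_4$, where $\dim \fp = 8$ and $28$, respectively.

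In $\mathrm E_8$ we have $\dim \fp = 112$. Unless $\fl$ has type $\mathrm E_7$, the bound is at most $49$, the value for $\mathrm D_7$, and then $r_x > 31$. So $\fl$ has type $\mathrm E_7$, and $x$ is a positive multiple of a coroot $\beta^{\vee}$. If $\beta$ is a root of $\fsp(1)$, then $r_x = 56$. If $\beta$ is a root of $\mathfrak e_7$, then the eigenvalues $1, 0, -1$ of $\beta^{\vee}$ on $E$ have multiplicities $12, 32, 12$, so $r_x = 24$. Suppose $\beta$ is noncompact. The $56$ roots $\alpha$ with $\alpha(\beta^{\vee}) = 1$ form pairs $\{ \alpha, \beta - \alpha \}$, and exactly one root in each pair is noncompact. Counting $\beta$ as well, we get $r_x = 29$.
\end{proof}

\begin{prop} \label{prop:exceptional}
If $M$ is modelled on $\mathrm G_{2(2)}$, $\mathrm F_{4(4)}$, or $\mathrm E_{8(-24)}$, then $\Lk = 0$.
\end{prop}
\begin{proof}
Suppose that four pure forms give a nonzero value. None is parallel, by Proposition~\ref{prop:parallel}, and $\sum r_i \leq \dim M + 1$ by~\eqref{eq:degree}. For $\mathrm G_{2(2)}$ and $\mathrm F_{4(4)}$ this already contradicts Lemma~\ref{lemma:exceptional}.

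For $\mathrm E_{8(-24)}$ we have $\sum r_i \leq 113$. By Corollary~\ref{cor:weights}, three of the forms, say $a_1, a_2, a_3$, have positive weight. By~\eqref{eq:zero-weight} and Lemma~\ref{lemma:exceptional}, they have $r_i \geq 29$. Hence $r_4 \leq 26$, so $r_4 = 24$. This gives $r_i \leq 31$, and hence $r_i = 29$, for $i = 1,2,3$.

Fix $i \leq 3$. Let $\beta$ and $\gamma$ be the roots that Lemma~\ref{lemma:exceptional} attaches to $a_i$ and $a_4$, with root vectors $e_{\beta} \in \fp$ and $e_{\gamma} \in \fk$. The space $[\fg, e_{\beta}]$ is spanned by $\beta^{\vee} \in \fk$ and by root vectors on which $\beta^{\vee}$ is positive. Thus $[\fg, e_{\beta}] \cap \fp \subseteq \fu_i$, and similarly $[\fg, e_{\gamma}] \cap \fp \subseteq \fu_4$. It follows that
\begin{equation*}
[g_4 e_{\gamma}, g_i e_{\beta}] \in g_i \fu_i \cap g_4 \fu_4.
\end{equation*}
This bracket is nonzero for generic $g_i$ and $g_4$, because the translates of $e_{\beta}$ span $\fp$. The three values of $i$ give three independent elements of the kernel of the addition map. So the defect is at least three, contradicting Proposition~\ref{prop:defect}.
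\end{proof}

\subsection{The main theorem on triple products} \label{sec:mainthm}

\begin{thm} \label{thm:main}
Let $M$ be a compact negative quaternion-K\"ahler manifold of higher rank which is not modelled on $\mathrm E_{6(2)}$ or $\mathrm E_{7(-5)}$. Then $\Lk = 0$, and every Massey triple product that is defined on $M$ vanishes.
\end{thm}
\begin{proof}
In view of the list~\eqref{eq:wolf}, the first claim follows from Corollary~\ref{cor:hermitian} and Propositions~\ref{prop:orthogonal} and~\ref{prop:exceptional}. Now let $a_1, a_2, a_3$ be harmonic, with $a_1 a_2$ and $a_2 a_3$ exact. Then $h(a_1 a_2)$ and $h(a_2 a_3)$ are primitives of these products. So the Massey product $\langle [a_1], [a_2], [a_3] \rangle$ is represented by the closed form
\begin{equation*}
h(a_1 a_2) \wedge a_3 - (-1)^{|a_1|} a_1 \wedge h(a_2 a_3).
\end{equation*}
Its integral against any harmonic form $a_4$ is $\Lk(a_1, a_2 \mid a_3, a_4) \pm \Lk(a_2, a_3 \mid a_1, a_4) = 0$. By Poincar\'e duality it is exact.
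\end{proof}

\section{An application to formality} \label{sec:formality}

We use the following standard criterion.

\begin{prop} \label{prop:criterion}
If all $k$-amplitudes of $M$ vanish for every $k \geq 3$, then $M$ is formal.
\end{prop}
\begin{proof}
By homotopy transfer~\cite{Kadeishvili, Merkulov}, the de Rham algebra is quasi-isomorphic to a minimal $A_{\infty}$-algebra $(\cH, m_2, m_3, \ldots)$. Here $m_2$ is the cup product, and $m_k(a_1, \ldots, a_k)$ is a signed sum of harmonic projections of monomials. The hypothesis and Poincar\'e duality give $m_k = 0$ for $k \geq 3$. So the de Rham algebra is formal as an associative differential graded algebra. In characteristic zero it is then also formal as a commutative one, by~\cite{Saleh}.
\end{proof}

\begin{thm} \label{thm:formal}
Let $M$ be a compact negative quaternion-K\"ahler manifold of higher rank. If $\dim M \leq 20$, or if $M$ is modelled on $\mathrm F_{4(4)}$ or $\mathrm E_{8(-24)}$, then $M$ is formal.
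\end{thm}
\begin{proof}
We verify the hypothesis of Proposition~\ref{prop:criterion}. If $M$ is modelled on $\SU(2,n)$, then a finite cover is K\"ahler, and we argue there as in~\cite{DGMS}. The operator $h$ anticommutes with $\dd^c$, so it maps $\dd^c$-closed forms to $\dd^c$-exact forms. Hence for $k \geq 3$ the integrand of a $k$-amplitude is $\dd^c$-exact, and its integral is zero.

In the other cases the $3$-amplitudes vanish by Theorem~\ref{thm:main}. Suppose that some $k$-amplitude with $k \geq 4$ and pure entries is nonzero. No entry is parallel, by Proposition~\ref{prop:parallel}. By Lemmas~\ref{lemma:pure},~\ref{lemma:types}, and~\ref{lemma:exceptional}, every entry has degree at least $r$, where $r$ is given by the following table:
\begin{equation*}
\begin{array}{c|cccccc}
G & \mathrm G_{2(2)} & \SO_0(4,3) & \SO_0(4,4) & \SO_0(4,5) & \mathrm F_{4(4)} & \mathrm E_{8(-24)} \\ \hline
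\dim M & 8 & 12 & 16 & 20 & 28 & 112 \\
r & 3 & 3 & 4 & 4 & 8 & 24
\end{array}
\end{equation*}
Equation~\eqref{eq:degree} gives $(k+1) r \leq \dim M + k - 2$. The only solution with $k \geq 4$ is $G = \SO_0(4,5)$ and $k = 4$. The five degrees then add up to $22$, so they are $(4,4,4,5,5)$ or $(4,4,4,4,6)$ in some order. By Lemma~\ref{lemma:types}, an entry of degree $4$ has type~0, with $\fu_x = \C^4 \otimes w$ for a vector $w \in \C^5$.

By Lemma~\ref{lemma:types} and~\eqref{eq:parity}, an entry of degree $5$ has $\fu_x = b_1 \otimes \C^5$. Every translate of this space meets every translate of $\C^4 \otimes w$. So in the case $(4,4,4,5,5)$ the defect is at least three, contradicting Proposition~\ref{prop:defect}.

In the case $(4,4,4,4,6)$, let $x$ be the parameter of the entry of degree $6$. Then $r_x$ is $4$ or $6$. Suppose $r_x = 4$. A highest weight vector of $\tau_x$ in $\Lambda^6 \fp$ has the form $\vol(\fu_x) \wedge \gamma$, with $\gamma \in \Lambda^2 \fp^x = \Lambda^2 (\C^4 \otimes \C^3)$. The subalgebra $\fso(4) \oplus \fso(3)$ centralizes $x$ and annihilates $\vol(\fu_x)$. So $\gamma$ is a highest weight vector of weight zero for this subalgebra, that is, an invariant. There is no nonzero invariant in $\Lambda^2 (\C^4 \otimes \C^3)$, so in fact $r_x = 6$.

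By Lemma~\ref{lemma:types}, the $\SO(4)$-type of $\tau_x$ now has highest weight $(4,0)$ or $(3, \pm 3)$. On the values of the other four entries $\SO(4)$ acts trivially. As in the proof of Proposition~\ref{prop:defect}, the integrand takes values in the image of a $K$-equivariant map from the tensor product of the five isotypic parts with $\fp \otimes \fp$ to $\Lambda^{20} \fp \cong \C$. This map is zero, because the types $(4,0)$ and $(3, \pm 3)$ do not occur in $\C^4 \otimes \C^4$. This contradiction completes the proof.
\end{proof}

\begin{rmk} \label{rmk:future}
Two questions remain. The first is whether a compact manifold modelled on $\Sp(1,n)$, $\mathrm E_{6(2)}$, or $\mathrm E_{7(-5)}$ can have a nonzero triple product. Corollary~\ref{cor:weights} shows that one would have to be detected by at least three harmonic forms of positive weight. The second is whether the manifolds modelled on $\SO_0(4,n)$ are formal for all $n$. The proof of Theorem~\ref{thm:inequality} uses only the components of extreme weight. This suffices for $3$-amplitudes, but it does not appear to control those that contain several copies of $h$.
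\end{rmk}

\end{document}
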